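\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\def\eps{\varepsilon}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\DeclareMathOperator{\Cl}{Cl}

\title[Typical flip distances]{Typical distances in the flip graph\\ of planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flip distance, random triangulations, concentration of measure}
\subjclass[2020]{60C05, 05C10}

\begin{document}

\begin{abstract}
We prove that two independent uniform triangulations of the sphere with $n$
vertices are at flip distance $(\kappa+o(1))n$, for a constant
$\kappa\in(0.7,5]$. Deviations of order $n$ have exponentially small
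probability. The main step shows that $\eps n$ flips turn a typical
triangulation into a chain of pieces of bounded size, which may be treated as
independent. It also implies that every Lipschitz function on the flip graph is
exponentially concentrated at scale $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
A \emph{triangulation} is a simple graph with at least four vertices, drawn on
the sphere so that all its faces are triangles. Vertices are not labelled. If
$abc$ and $abd$ are two faces and $cd$ is not an edge, then replacing $ab$ by
$cd$ gives another triangulation. This operation is called a \emph{flip}. The
\emph{flip graph} $\cF_n$ has the triangulations with $n$ vertices as its
points and the flips as its edges. We write $d$ for its graph distance.

Wagner \cite{Wag} proved in 1936 that $\cF_n$ is connected, and the number of
flips needed in the worst case has been much studied since. It is linear in $n$
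\cite{Kom,MNO}. Cardinal, Hoffmann, Kusters, T\'oth and Wettstein \cite{CHKTW}
showed that the diameter is at most $5n-23$ for $n\ge6$, and Frati \cite{Fra}
that it is at least $7n/3-O(1)$. Flips are also the standard tool for simulating
random surfaces; see \cite{Bud}, where loops and multiple edges are allowed.

We consider the average case of Wagner's problem: how far apart are two
triangulations chosen uniformly and independently? The encoding method of
Sleator, Tarjan and Thurston \cite{STT}, combined with Tutte's enumeration
\cite{Tut}, shows that the answer has order $n$. To our knowledge, it was not
known whether the distance is concentrated, nor whether its mean divided by $n$
converges. For the related flip graph of a convex polygon, Cleary, Rechnitzer
and Wong \cite{CRW} studied the number of diagonals shared by two random
triangulations, which gives bounds on their distance. Our main result answers
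both questions on the sphere.

\begin{theorem}\label{thm:main}
Let $\bm T_n$ and $\bm T'_n$ be independent uniform elements of $\cF_n$. There
is a constant $\kappa\in(0.7,5]$ with the following property. For every
$\eps>0$ there exists $c>0$ such that, for $n$ large enough,
\[
\P\big(|d(\bm T_n,\bm T'_n)-\kappa n|>\eps n\big)\le e^{-cn}.
\]
\end{theorem}

We do not determine the value of $\kappa$ or the order of the fluctuations.
Our method also does not decide whether the diameter of $\cF_n$, divided by $n$,
converges.

\subsection{Approximation by a chain of independent beads}
Two triangulations of a polygon are drawn on the same vertices. On the sphere,
a shortest sequence of flips is free to choose which vertex goes to which, so
there is no given way to superpose the two maps. Nor is the distance a function
of their local statistics: $\bm T_n$ and $\bm T'_n$ have the same local limit
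\cite{AS}, and yet they are far apart.

We proceed by straightening each triangulation separately.
Proposition~\ref{prop:chain} below says, roughly, that $\eta n$ flips turn
$\bm T_n$ into a chain of i.i.d.\ triangulations of bounded size, which we call
beads. Here $\eta>0$ is arbitrarily small. Two such chains can be compared by
subadditivity, as Chv\'atal and Sankoff \cite{CS} did for two random words.

The beads come from the bijection of Poulalhon and Schaeffer \cite{PS}, which
encodes a triangulation by a tree, and hence by a word. We cut this word into
blocks. The neighbourhood of a typical vertex can be read from its own block, so
the blocks determine discs that cover almost all of $\bm T_n$. It remains to
detach these discs and line them up with few flips, without ever creating a
multiple edge.

\subsection{Asymptotic geometry of the flip graph}
The same approximation shows that the uniform measure on $\cF_n$ is
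concentrated. A function $F:\cF_n\to\mathbb R$ is called $1$-Lipschitz if a flip
changes its value by at most $1$.

\begin{theorem}\label{thm:conc}
For every $\eps>0$ there exists $c>0$ such that, for $n$ large enough and every
$1$-Lipschitz function $F$ on $\cF_n$,
\[
\P\big(|F(\bm T_n)-\E F(\bm T_n)|>\eps n\big)\le e^{-cn}.
\]
\end{theorem}

This applies, for instance, to the number of flips needed to make a
triangulation Hamiltonian, the quantity on which the bound of \cite{CHKTW}
rests. Taking for $F$ the distance to a set, we also see that two subsets of
$\cF_n$ of density larger than $e^{-cn}$ are at distance at most $2\eps n$.

\subsection{Combinatorial conventions}
From now on, triangulations are taken up to orientation-preserving
homeomorphisms of the sphere. One may instead identify mirror images, as is
usual in graph theory, or sample uniform rooted triangulations. Both theorems
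carry over, with the same $\kappa$. Indeed, these changes multiply probabilities
by at most a polynomial factor. Moreover, once mirror images are identified, the
distance becomes the minimum of $d(T,T')$ and $d(T,T'')$, where $T''$ is the
mirror image of $T'$.

Two faces are \emph{adjacent} if they share an edge. Paths, distances and
connectivity for faces refer to this relation. We write $|T|$ for the number of
vertices of $T$, and $\Delta(T)$ for the largest distance between two of its
faces. Thus $T$ has $3|T|-6$ edges and $2|T|-4$ faces, and $\Delta(T)\le 2|T|$.

\subsection*{Organization of the paper}
Section~\ref{sec:surgery} contains the deterministic constructions.
Section~\ref{sec:chain} uses them to approximate $\bm T_n$ by a chain. The two
theorems are deduced in Section~\ref{sec:proof}, except for the numerical bounds
on $\kappa$, which are obtained in Section~\ref{sec:bounds}.

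\subsection*{Notation}
Random objects are in boldface. All constants implicit in $O(\cdot)$ are
absolute. In particular, they do not depend on the parameters $\eta$, $\delta$,
$L$ and $M$ introduced below.

\section{Surgery with flips}\label{sec:surgery}

We show here how to move a part of a triangulation, or to cut it out, at a cost
that does not depend on the number of vertices inside that part.

\subsection{Collars and plugs}
Consider a cycle of length $b\ge3$ and a triangle drawn inside it. A
\emph{collar} is a triangulation of the annulus between them whose inner edges,
called \emph{spokes}, all join the cycle to the triangle, no two spokes having
the same ends. A collar with $b=3$ is called a \emph{neck}.

Each side of the triangle lies in one face of the collar, whose third vertex is
on the cycle. Number the cycle by the integers modulo $b$. The collar is then
described by the positions $p_1\le p_2\le p_3\le p_1+b$ of these three vertices,
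up to a common shift by $b$. Its \emph{gaps} are $p_2-p_1$, $p_3-p_2$ and
$p_1+b-p_3$. The absence of double spokes means that no gap equals $b$.

\begin{lemma}\label{lem:collar}
Any two collars with the same boundary are connected by flips of spokes, through
collars.
\end{lemma}

\begin{proof}
Changing one $p_i$ by $\pm1$ is a flip, provided that the result is a collar.
Such flips transfer one unit between any two gaps. At most one gap is zero, and
we can make it positive by taking a unit from the largest one. We can then reach
the gaps $(1,1,b-2)$ while keeping all gaps positive. From there, increasing
$p_3$, $p_2$ and $p_1$ in this order gives the gaps $(1,2,b-3)$, $(2,1,b-3)$ and
$(1,1,b-2)$. This rotates the collar by one step, so every position can be
reached.
\end{proof}

A \emph{plug} is a triangle together with a simple triangulation of its
interior, possibly without inner vertices. If $f$ is a face of a triangulation
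$U$, we denote by $U[f,P]$ any triangulation obtained by drawing the plug $P$
inside $f$ and adding a neck. The next lemma allows us to \emph{slide} a plug
along a path of faces.

\begin{lemma}\label{lem:slide}
Let $f$ and $f'$ be equal or adjacent faces of $U$. Then $O(1)$ flips turn
$U[f,P]$ into $U[f',P]$, whatever the plug and the two necks. Likewise, a vertex
of degree $3$ inserted in $f$ can be moved to $f'$ with at most two flips.
\end{lemma}

\begin{proof}
For $b\in\{3,4\}$ there are finitely many collars, so Lemma~\ref{lem:collar}
uses $O(1)$ flips. This settles the case $f=f'$. Otherwise, let $e$ be the
common edge of $f$ and $f'$. Flipping $e$, either in $U[f,P]$ or in $U[f',P]$,
gives a collar between the quadrilateral $f\cup f'$ and $P$, and we apply
Lemma~\ref{lem:collar} again. All the edges created join $P$ to $U$, so none of
them doubles an edge outside the collar.

For a vertex $x$ of degree $3$, flip $e$, and then the edge from $x$ to the
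vertex of $f$ opposite to $e$.
\end{proof}

\subsection{Inserting and deleting vertices}
It is convenient to let the number of vertices vary. Consider triangulations
with a distinguished face, in which we imagine a \emph{pointer}. A \emph{move}
is one of the following operations, provided that its result is a triangulation:
\begin{itemize}
\item sending the pointer to an adjacent face;
\item flipping an edge, anywhere in the triangulation;
\item inserting a vertex of degree $3$ in the pointed face;
\item deleting a vertex of degree $3$ of the pointed face.
\end{itemize}
When the pointed face is destroyed, the pointer goes to a new face of our
choice. The reverse of a move is a move.

Moves can be simulated by flips as long as there are spare vertices. Storing
spare vertices in a face is a classical device, used by Negami \cite{Neg}. The
point here is that the whole store travels at bounded cost per step.

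\begin{lemma}\label{lem:simul}
Let $T,T'\in\cF_n$. Suppose that, for some positions of the pointer, $\ell$
moves lead from $T$ to $T'$ through triangulations with at most $n$ vertices.
Then $d(T,T')=O(\ell)$.
\end{lemma}

\begin{proof}
Let $U$ have $n-r$ vertices and pointed face $f$. List the vertices of $f$
counterclockwise as $s_{-2},s_{-1},s_0$, starting anywhere. For $i=1,\dots,r$,
insert a vertex $s_i$ in the face $s_{i-3}s_{i-2}s_{i-1}$. We call
$s_1,\dots,s_r$ a \emph{stack}, and we say that the resulting element of $\cF_n$
represents $(U,f)$. It is enough to show that a move changes the representative
by $O(1)$ flips.

First, with $O(1)$ flips we can change the starting vertex, or send the stack to
an adjacent face $f'$. For $r\ge3$, the triangle $s_1s_2s_3$ bounds a plug that
depends only on $r$ and is joined to $f$ by a neck, so this is
Lemma~\ref{lem:slide}. The same lemma covers $r=1$. For $r=2$, we slide $s_2$ to
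a third face adjacent to $f$, slide $s_1$, and bring $s_2$ back.

A flip of $U$ that does not destroy $f$ is allowed in the representative, since
the stack adds no edge between vertices of $U$. To flip an edge of $f$, we first
send the stack across another edge of $f$, and we bring it back afterwards. An
insertion needs no flip: we regard $s_1$ as a vertex of $U$, and
$s_2,\dots,s_r$ as a stack in $s_{-1}s_0s_1$. We then send this stack to the
required face. A deletion is the reverse operation.
\end{proof}

We delete vertices by independent sets, as in Kirkpatrick's hierarchy
\cite{Kir}. Since planar graphs are $6$-colourable, any set of $u$ vertices
contains an independent set of size at least $u/6$.

\begin{lemma}\label{lem:thin}
Let $W$ be a connected set of faces containing the pointer. Let $I$ be an
independent set of vertices whose incident faces all belong to $W$, and assume
that at least four vertices lie outside $I$. Then $I$ can be deleted in $O(|W|)$
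moves, none of which is an insertion. Only the faces and edges that meet $I$ are
modified, and the pointer can be left anywhere in the region covered by $W$.
\end{lemma}

\begin{proof}
Let $v\in I$ have degree at least $4$, and let $w_0,w_1,w_2,w_3$ be consecutive
neighbours of $v$. By planarity, $w_0w_2$ and $w_1w_3$ are not both edges. Hence
$vw_1$ or $vw_2$ can be flipped. This lowers the degree of $v$ and does not
affect the other vertices of $I$. As no face meets two vertices of $I$, at most
$|W|$ flips bring all of them to degree $3$. The region is still made of a
connected set of $|W|$ faces. We let the pointer visit all of them in $O(|W|)$
steps, and we delete the vertices of $I$ as we meet them. Deletions merge faces,
so they can only shorten the rest of the walk.
\end{proof}

\begin{corollary}\label{cor:empty}
Suppose that a triangle of $T$ has $u\ge1$ vertices inside it and at least one
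outside.
\begin{itemize}
\item[(i)] If the pointer is inside, the triangle can be turned into a face in
$O(u)$ moves, none of which is an insertion.
\item[(ii)] If $|T'|=|T|$ and $T'$ differs from $T$ only inside the triangle,
then $d(T,T')=O(u)$.
\end{itemize}
Moreover, the diameter of $\cF_n$ is $O(n)$.
\end{corollary}

\begin{proof}
For (i), apply Lemma~\ref{lem:thin} repeatedly, with $W$ the set of faces inside
the triangle. Each round removes at least a sixth of the inner vertices, so the
total cost is bounded by a geometric series. For (ii), empty the triangle in
$T$, reverse the moves that empty it in $T'$, and use Lemma~\ref{lem:simul}.
Reducing two triangulations to the tetrahedron in the same way recovers the
known bound on the diameter.
\end{proof}

\subsection{Cutting out a disc}
A \emph{disc} of $T$ consists of a cycle together with everything on one of its
sides. The cycle may have chords on either side. We write $e(D)$ for the number
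of edges of the disc $D$ with at least one end on its boundary. This is at least
the length $b$ of the boundary.

A \emph{cap} is a collar with gaps $(1,1,b-2)$ together with its inner triangle,
which is a face called the \emph{central face}. Gluing a cap along the boundary
of $D$ gives a triangulation $\widehat D$ of the sphere, with three more
vertices than $D$.

\begin{lemma}\label{lem:cut}
Let $D$ be a disc of $T$ with boundary length $b$, and let the pointer be in the
face of $D$ along a boundary edge $e$. In $O(e(D))$ moves, of which $b+6$ are
insertions, we can reach $T'[f,P]$, where:
\begin{itemize}
\item $T'$ is obtained from $T$ by replacing $D$ with a cap, of central face $f$;
\item $P$ is $\widehat D$ with its central face removed.
\end{itemize}
The positions of the two caps depend only on $D$ and $e$. The pointer ends along
$e$, on the same side as before.
\end{lemma}

\begin{proof}
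Let $c_1,\dots,c_b$ be the boundary cycle, with $e=c_bc_1$. The proof has three
steps. In each of them the pointer follows the operations, at a bounded cost per
operation.

We first \emph{double} the boundary. Suppose that $c_1,\dots,c_{i-1}$ have been
treated, so that a copy of $D$ is bounded by
$c'_1,\dots,c'_{i-1},c_i,\dots,c_b$. Let $w_0,\dots,w_{t+1}$ be the neighbours
of $c_i$ in this copy, from its predecessor on the boundary to its successor.
Insert $c'_i$ in the face $c_iw_0w_1$, and flip $c_iw_1,\dots,c_iw_t$ in turn.
The new edges join $c'_i$ to distinct vertices, so these flips are allowed. Now
$c'_i$ has taken the place of $c_i$ in the copy. After step $b$, the edges
between the two cycles are the $c_ic'_i$, the $c'_ic_{i+1}$ for $i<b$, and
$c_bc'_1$. Flip the last one into $c'_bc_1$. All this takes $O(e(D))$ moves, with
$b$ insertions.

Set $(u_1,\dots,u_{2b})=(c_1,c'_1,\dots,c_b,c'_b)$, with indices modulo $2b$. The
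faces between the two cycles are the triangles $u_{i-1}u_iu_{i+1}$. Perform the
following operations:
\begin{itemize}
\item insert $x$ in $u_0u_1u_2$, and flip $u_1u_2$;
\item insert $y$ in $xu_2u_3$, and flip $u_2u_3$ and $u_3u_4$;
\item insert $z$ in $yu_4u_5$, and flip $u_4u_5,u_5u_6,\dots,u_{2b}u_1$.
\end{itemize}
They join $x$ to $u_0,\dots,u_3$, then $y$ to $u_2,\dots,u_5$, and then $z$ to
$u_4,\dots,u_{2b+1}$. The last flip creates the edge $zx$. No edge is doubled.
The triangle $xyz$ now separates the two cycles, and is joined to each of them by
a collar with gaps $(1,1,b-2)$.

Finally, double the boundary of the disc bounded by $xyz$ that contains the copy
of $D$. This creates the neck, in $O(b)$ moves with three insertions. The pointer
returns to $e$ in $O(b)$ steps.
\end{proof}

\subsection{Chains of beads}
A \emph{bead} is a triangulation with two distinct marked faces, called left and
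right, each with a distinguished corner. Its \emph{width} is the distance between
these faces. Given two beads $X$ and $Y$, we remove the right face of $X$ and the
left face of $Y$, and we join the two holes by a neck. This neck is fixed once
and for all, relative to the distinguished corners. The result $X\oplus Y$ is a
bead with $|X|+|Y|$ vertices, and the operation $\oplus$ is associative. Each of
the two sides can be viewed as a plug placed in a face of the other.

A path of faces that used a removed face can go through the neck instead, at a
bounded extra cost. Therefore
\begin{equation}\label{eq:diam}
\Delta(X_1\oplus\dots\oplus X_k)
=O\Big(\max_i|X_i|+\sum_i\operatorname{width}(X_i)\Big).
\end{equation}
In the next lemma, it is essential that $d(X,X')$ has coefficient $1$.

\begin{lemma}\label{lem:replace}
Let $X,X'$ be beads with $|X|=|X'|$, and let $A,B$ be beads, either of which may
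be absent. Then
\[
d(A\oplus X\oplus B,\;A\oplus X'\oplus B)\le d(X,X')+O\big(\Delta(X)+\Delta(X')\big),
\]
where distances are computed without the marks.
\end{lemma}

\begin{proof}
If both $A$ and $B$ are present, we first slide $B$ through $X$ and the other
neck, into a face of $A$ next to that neck. This costs $O(\Delta(X))$ flips, and
the reverse operation at the end costs $O(\Delta(X'))$. We may thus assume that a
single plug $P$ is attached to $X$.

Let $m=|X|$, and take a sequence of $\ell=d(X,X')$ flips from $X$ to $X'$. Label
the faces of $X$. At each flip, pass the labels of the two destroyed faces to the
two new faces. Some label is involved in at most $2\ell/(2m-4)$ flips, which is
$O(1)$ by Corollary~\ref{cor:empty}. Slide $P$ to the face with this label, and
perform the sequence. A flip that does not involve the label remains allowed in
the presence of $P$. Before each of the other flips, we slide $P$ across another
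edge of its face, and afterwards we slide it to the face that has received the
label. At the end, we slide $P$ to the required marked face of $X'$. By
Lemma~\ref{lem:slide}, the slides cost $O(\Delta(X)+\Delta(X'))$ flips in total.
\end{proof}

\section{Approximation of a uniform triangulation by a chain}\label{sec:chain}

For every $r\ge4$, fix a bead $R_r$ with $r$ vertices. Let $\mu$ be a probability
measure on beads with $L$ vertices. For large $n$, write $n=kL+r$ with
$4\le r\le L+3$, and set
\begin{equation}\label{eq:Y}
\bm Y_n=\bm Q_1\oplus\dots\oplus\bm Q_k\oplus R_r,
\end{equation}
where the $\bm Q_i$ are independent with law $\mu$. This section is devoted to
the following comparison.

\begin{proposition}\label{prop:chain}
For every $\eta>0$, there exist $L\ge7$, a probability measure $\mu$ on beads
with $L$ vertices and width at most $\eta L$, and $c>0$, such that for $n$ large
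enough and every $\cA\subset\cF_n$,
\[
\P(\bm T_n\in\cA)\le n^4\,\P\big(d(\bm Y_n,\cA)\le\eta n\big)+e^{-cn}.
\]
\end{proposition}

\subsection{Blossoming trees}
A \emph{blossoming tree} is a plane tree, rooted at a corner, in which every node
carries two dangling half-edges called \emph{stems}. Its \emph{contour} is the
sequence of stems and sides of edges met when going once around the tree from the
root corner.

When a stem is immediately followed by two sides, we may attach it to the end of
the second side, creating a triangular face. The outer side of the new edge then
replaces these three elements in the contour. This is a \emph{local closure}. Two
occurrences of the pattern never overlap, so the order of local closures does not
matter. We use the main result of \cite{PS} in the following form.

\begin{theorem}[Poulalhon--Schaeffer]\label{thm:PS}
Let $\tau$ be a blossoming tree with $n-2\ge2$ nodes. Perform all possible local
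closures, reading the contour cyclically. The remaining stems can then be
attached, in a canonical way, to two new adjacent vertices placed in the outer
face, so as to form a triangulation $\Cl(\tau)\in\cF_n$. This construction is a
bijection between unrooted blossoming trees and triangulations with a
distinguished edge.
\end{theorem}

In particular, every element of $\cF_n$ is the image of at least one and at most
$O(n^2)$ rooted trees.

We describe random blossoming trees by a branching process, as Addario-Berry and
Albenque do in \cite{AA}. At each node, the two stems and the parent edge (or the
root corner) divide the children into three \emph{slots}, numbered $0,1,2$ in
contour order. The \emph{letter} of the node is the triple of the numbers of
children in these slots. A tree is coded by the word of its letters in
depth-first order.

Let $\bm x_1,\bm x_2,\dots$ be i.i.d.\ letters whose three coordinates are
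independent and equal to $j\ge0$ with probability $\frac34\,4^{-j}$. Each slot
has mean $1/3$. Thus the letters read from any given position code a critical
Galton--Watson tree, which is almost surely finite. Each tree with $m$ nodes has
probability $(3/4)^{3m}4^{-(m-1)}$, and there are $\frac1m\binom{4m-2}{m-1}$ of
them by the cycle lemma. Let $E_n$ be the event that
$\bm x_1\cdots\bm x_{n-2}$ codes a tree, and call this tree $\bm\tau_n$. It is
uniform conditionally on $E_n$, and $\P(E_n)$ has order $n^{-3/2}$ by Stirling's
formula. Theorem~\ref{thm:PS} therefore gives, for $n$ large and every
$\cA\subset\cF_n$,
\begin{equation}\label{eq:transfer}
\P(\bm T_n\in\cA)\le n^4\,\P\big(E_n\text{ holds and }\Cl(\bm\tau_n)\in\cA\big).
\end{equation}

\subsection{What a block of letters determines}
For a blossoming tree $\theta$, perform all the local closures that do not pass
over the root corner, and erase the stems that remain open. We obtain a connected
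plane graph $\bar\theta$, whose bounded faces are triangles and whose outer face
contains the root corner. It is simple, by Theorem~\ref{thm:PS}. Suppose that
$\theta$ consists of a node of a larger tree $\tau$ and all its descendants. Then
the contour of $\theta$ is a factor of that of $\tau$. Hence $\bar\theta$ is a
subgraph of $\bar\tau$ and of $\Cl(\tau)$, and its bounded faces are faces of
both.

A \emph{block} is a word $w$ of $M$ letters, whose positions we call nodes. A
\emph{complete subtree} of $w$ is a factor that codes a tree. Two complete
subtrees are nested or disjoint. A node is \emph{inner} if it belongs to a
maximal complete subtree $\theta$ and is not on the outer face of $\bar\theta$.
We let $\beta(w)$ be the number of nodes that are not inner, and we set
\[
\gamma(w)=3M-\#\{\text{edges of the graphs }\bar\theta\text{ with two inner ends}\},
\]
where $\theta$ ranges over the maximal complete subtrees. Each edge of a graph
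$\bar\theta$ is \emph{owned} by one of its ends, of which it is the parent edge
or a stem. A node owns at most three edges. It follows that $\gamma(w)$ is at
least $\beta(w)$, and at least the number of edges of the graphs $\bar\theta$
that have a non-inner end.

The next lemma says that a long block determines the neighbourhood of most of its
nodes. Its proof looks at the small subtrees around a typical node, in the spirit
of Aldous \cite{Ald}.

\begin{lemma}\label{lem:local}
Let $\bm w=\bm x_1\cdots\bm x_M$. Then $\E\gamma(\bm w)/M\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Call a node \emph{$K$-settled} if it is a non-root node of a complete subtree
$\theta$ with at most $K$ nodes, and both its stems are closed in $\bar\theta$.
Let $N_K(w)$ be the number of nodes that are not $K$-settled. We first show that
\begin{equation}\label{eq:settled}
\lim_{K\to\infty}\ \limsup_{M\to\infty}\ \E N_K(\bm w)/M=0 .
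\end{equation}

View the contour of a tree as a walk, with a step $+1$ for each stem and a step
$-1$ for each side. We claim that a stem starting at height $h$ gets closed if
the walk later visits $h-1$. Indeed, a local closure does not change the minimum
of the walk after a stem that remains open. When no closure is possible, there
are no two consecutive sides anywhere after an open stem, so the walk does not go
below the starting height of that stem.

Let $H(v)$ be the height of the first corner of the node $v$; compare the labels
of \cite{AA}. The contour of a subtree, together with the two sides of its parent
edge, has total increment zero. Thus the corners of $v$ in slot $s$ have height
$H(v)+s$, and a child $v'$ in that slot has $H(v')=H(v)+s-1$. Suppose that $v$
has an ancestor $a$ with $H(a)\le H(v)-3$. The last corner of $a$ comes after the
stems of $v$ and has height at most $H(v)-1$, so both stems of $v$ get closed.

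In the Galton--Watson tree, the expected number of nodes at depth $j$ reached
through a given sequence of slots is $3^{-j}$. Let $\bm Z_j$ be the number of
nodes at depth $j$ that have an ancestor as above. Then $\E\bm Z_j$ is the
probability that a walk with uniform steps in $\{-1,0,1\}$ reaches $3$ within $j$
steps, and this tends to $1$. Given $\eps>0$, we can therefore choose $j$, and
then $K$, such that
\[
\E\big[\bm Z_j\,\mathbf 1\{\text{the tree has at most }K\text{ nodes}\}\big]\ge1-\eps .
\]
Sum this over the trees read from the first $M-K$ positions of $\bm w$. Every
node counted is $K$-settled. No node is counted twice, since it has at most one
ancestor at distance $j$. Hence $\E N_K(\bm w)\le\eps M+K$. As $N_K$ is
non-increasing in $K$, this proves \eqref{eq:settled}.

Next, consider a maximal complete subtree $\theta$ in which $u$ stems remain
open. Its contour has two more stems than sides, and local closures preserve this
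difference. So the outer face of $\bar\theta$ has $u-2$ sides, and at most $u$
vertices. A node with an open stem is not $K$-settled, and neither is a node
outside the complete subtrees. Thus $\beta\le2N_K$ for every $K$, and
\eqref{eq:settled} gives $\E\beta(\bm w)/M\to0$.

Finally, consider the complete subtrees that are maximal among those with at most
$K$ nodes. They are disjoint, and the three edges owned by a $K$-settled node
stay within one of them. Each node meets fewer than $K$ such edges, so
$\gamma\le3N_K+K\beta$. We conclude by letting $M$, and then $K$, tend to
infinity.
\end{proof}

\subsection{The bead of a block}
Fix $\delta\in(0,1/360]$. Call a block \emph{regular} if
$\gamma(w)\le\delta^2M$. By Lemma~\ref{lem:local} and Markov's inequality, we can
fix $M\ge1/\delta$ such that $\bm w$ is regular with probability at least
$1-\delta/4$. We set $L=\lceil(1+\delta)M\rceil$, so that
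$7\le L\le(1+2\delta)M$.

Let $\theta$ be a maximal complete subtree of a regular block $w$. Since the
bounded faces of $\bar\theta$ are triangles, each $2$-connected component of
$\bar\theta$ other than a single edge is a triangulated disc, whose boundary
cycle lies on the outer face. Those that contain an inner node will be called the
\emph{discs of $w$}. They share no edge, and every inner node is in the interior
of one of them. If $b(D)$ denotes the boundary length of $D$, then
\begin{equation}\label{eq:discs}
\sum_D b(D)\le\sum_D e(D)\le\gamma(w)\le\delta^2M .
\end{equation}

We order the discs as follows. For each $\theta$, fix a spanning tree $S_\theta$
of the boundary of the outer face of $\bar\theta$. Consider the curve that goes
around $S_\theta$ at a small distance, from the root corner and in the contour
direction. It passes through every corner of every vertex of $S_\theta$, so it
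enters each disc of $\bar\theta$. We list these discs in the order of their first
entries, and we record the boundary edge through which each of them is first
entered. Taking the subtrees $\theta$ from left to right, we get a list
$D_1,\dots,D_j$ that depends only on $w$. It is not empty, as $\beta(w)<M$.

Cap each $D_i$ as in Lemma~\ref{lem:cut}, using its entry edge. We make
$\widehat D_i$ into a bead of width $1$: its right face is the central face, and
its left face is an adjacent one, chosen by a fixed rule. By \eqref{eq:discs},
the chain $\widehat D_1\oplus\dots\oplus\widehat D_j$ has between
$(1-\delta^2)M$ and $(1+2\delta^2)M\le L$ vertices. We bring this number to
exactly $L$ by inserting a stack, called the \emph{padding}, in an unmarked face
of $\widehat D_j$ adjacent to its right face. The padding has at most $3\delta M$
vertices. The resulting bead $Q(w)$ has width $O(j)=O(\delta L)$.

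We let $\mu$ be the law of $Q(\bm w)$, conditionally on $\bm w$ being regular.

\subsection{From the triangulation to the chain}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Cut the infinite word $\bm x_1\bm x_2\cdots$ into consecutive blocks, and let
$\bm Q_i$ be the bead of the $i$-th regular block. These beads are independent
with law $\mu$, and we use them to define $\bm Y_n$ as in \eqref{eq:Y}. Let $G_n$
be the event that at least $k+\delta n/(10M)$ of the first
$\lfloor(n-2)/M\rfloor$ blocks are regular. Since
\[
k+\frac{\delta n}{10M}\le\Big(\frac1{1+\delta}+\frac\delta{10}\Big)\frac nM
\le\Big(1-\frac{2\delta}5\Big)\frac nM ,
\]
the probability that $G_n$ fails is exponentially small in $n$. We will show
that, for $n$ large,
\begin{equation}\label{eq:goal}
d\big(\Cl(\bm\tau_n),\bm Y_n\big)=O(\delta n)\qquad\text{on }E_n\cap G_n .
\end{equation}
Taking $\delta$ small enough in terms of $\eta$, the proposition then follows
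from \eqref{eq:transfer}.

Fix an outcome in $E_n\cap G_n$, and write $\tau$ for the tree and
$T=\Cl(\tau)$. By Lemma~\ref{lem:simul}, it is enough to go from $T$ to
$\bm Y_n$ in $O(\delta n)$ moves, never exceeding $n$ vertices. We call
\emph{selected} the first $k$ regular blocks, their maximal complete subtrees and
their discs. The selected discs are discs of $T$.

\smallskip
\emph{Step 1: the part outside the discs.}
Let $B$ be the set of vertices of $T$ that are not inner nodes of selected
blocks. The number of edges that meet $B$ is at most
\[
3(n-2)-k(3M-\delta^2M)=O(\delta n).
\]
Hence $B$, and the set $W$ of faces that meet $B$, have size $O(\delta n)$.

The set $B$ is connected in $T$. Indeed, the nodes outside the selected subtrees
form a subtree of $\tau$ that contains the root. For a selected subtree $\theta$,
the tree $S_\theta$ contains the root of $\theta$, whose parent is such a node.
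Finally, each of the two extra vertices of $\Cl(\tau)$ is adjacent to a node, and
this node is not inner. It follows that $W$ is connected too.

Let $S$ be the union, over the selected subtrees $\theta$, of $S_\theta$ and of
the path from the root of $\tau$ to the root of $\theta$. This is a tree with
vertices in $B$.

\smallskip
\emph{Step 2: freeing vertices.}
By $G_n$, the regular blocks of $\tau$ that are not selected contain at least
$\delta n/20$ inner nodes. These nodes are in $B$. Their descendants lie in their
own blocks, so they are not in $S$. Among them, choose an independent set $I$
with $|I|\ge\delta n/120\ge3\delta^2n$. We start with the pointer in $W$ and
delete $I$ by Lemma~\ref{lem:thin}, in $O(\delta n)$ moves. This affects neither
$S$ nor the selected discs.

\smallskip
\emph{Step 3: cutting out the discs.}
Let $U$ be the triangulation obtained from the current one by replacing each
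selected disc with a cap, placed as in Lemma~\ref{lem:cut}. Its vertices are
those of $B\setminus I$, and three more for each disc. So $|U|=O(\delta n)$ by
\eqref{eq:discs}.

Consider the curve that goes around $S$ in $U$, from the root corner of $\tau$
and in the contour direction. It crosses each edge at most twice, so it defines a
path of $O(\delta n)$ faces. It goes around the trees $S_\theta$ one after the
other, in depth-first order, and it meets a cap only while going around the
corresponding $S_\theta$. Hence it first enters the caps block after block, and
within each block in the order, and through the edges, used to define $Q(w)$. Let
$D_1,\dots,D_J$ be the list of all selected discs in this order, and let
$f_1,\dots,f_J$ be the central faces of their caps.

We let the pointer follow this path. Each time it enters a disc for the first
time, we apply Lemma~\ref{lem:cut} and resume the walk. By \eqref{eq:discs}, this
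takes $O(\delta n)$ moves in total. The number of insertions is
\[
\sum_i\big(b(D_i)+6\big)\le3\sum_i b(D_i)\le3\delta^2n\le|I| ,
\]
so we never exceed $n$ vertices. We obtain $U$ with $\widehat D_i$ attached to
$f_i$ by its right face, for each $i$.

\smallskip
\emph{Step 4: lining up the discs.}
Every face of the $i$-th cap is at distance $O(b(D_i))$ from $f_i$. The path of
Step~3 thus shows that the distances in $U$ from $f_i$ to $f_{i+1}$ have sum
$O(\delta n)$. Suppose that $\widehat D_1\oplus\dots\oplus\widehat D_i$ is
attached to $f_i$ by its right face. We slide it along a shortest path of $U$
towards $f_{i+1}$, going through the neck whenever a face of this path is
occupied. We then slide it across the neck at $f_{i+1}$, into the left face of
$\widehat D_{i+1}$. Now $\widehat D_1\oplus\dots\oplus\widehat D_{i+1}$ is
attached to $f_{i+1}$ by its right face. By Lemma~\ref{lem:slide}, doing this for
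$i=1,\dots,J-1$ takes $O(\delta n)$ flips. The pointer goes to the first neck and
accompanies the chain, at a cost of the same order.

\smallskip
\emph{Step 5: adjusting the sizes.}
The right face of $\widehat D_1\oplus\dots\oplus\widehat D_J$ now contains the
$O(\delta n)$ vertices of $U$. We delete them by Corollary~\ref{cor:empty}(i).
The pointer then goes along the chain and back, in $O(J)$ steps, and inserts the
$k$ paddings, which have at most $3\delta n$ vertices in total. This gives
$\bm Q_1\oplus\dots\oplus\bm Q_k$. Finally we attach $R_r$, in $O(L)$ moves, by
reversing Corollary~\ref{cor:empty}(i). After the deletion of $U$, the number of
vertices only increases, and it ends at $n$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:conc}}\label{sec:proof}

Fix $\eta>0$, and let $L$, $\mu$ and $\bm Y_n$ be given by
Proposition~\ref{prop:chain}. We use the bounded differences inequality
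\cite{McD}: if a function of $k$ independent variables changes by at most $A$
when one variable is modified, then it deviates from its mean by more than $t$
with probability at most $2\exp(-2t^2/(kA^2))$.

\begin{lemma}\label{lem:lip}
There exists $c>0$ such that, for $n$ large enough and every $1$-Lipschitz
function $F$ on $\cF_n$,
\[
\P\big(|F(\bm T_n)-\E F(\bm Y_n)|>2\eta n\big)\le e^{-cn}.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:chain} to
$\cA=\{T:|F(T)-\E F(\bm Y_n)|>2\eta n\}$. If $d(\bm Y_n,\cA)\le\eta n$, then
$|F(\bm Y_n)-\E F(\bm Y_n)|>\eta n$. By Lemma~\ref{lem:replace}, modifying one of
the $k\le n/L$ beads changes $F(\bm Y_n)$ by $O(L)$. The latter event thus has
exponentially small probability, uniformly in $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
The values of $F$ lie in an interval of length $O(n)$, by
Corollary~\ref{cor:empty}. Lemma~\ref{lem:lip} thus gives
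$|\E F(\bm T_n)-\E F(\bm Y_n)|\le3\eta n$ for $n$ large. The theorem follows from
the same lemma, with $\eta=\eps/5$.
\end{proof}

We now compare two independent chains. Let $(\bm Q'_i)$ be an independent copy of
$(\bm Q_i)$, let $\bm Y'_n$ be the corresponding chain, and set
$y_n=\E\,d(\bm Y_n,\bm Y'_n)$.

\begin{lemma}\label{lem:subadd}
We have $\limsup y_n/n\le\liminf y_n/n+O(\eta)$.
\end{lemma}

\begin{proof}
Let
$z_j=\E\,d(\bm Q_1\oplus\dots\oplus\bm Q_j,\ \bm Q'_1\oplus\dots\oplus\bm Q'_j)$.
By \eqref{eq:diam}, a chain of $j$ beads of law $\mu$ satisfies
$\Delta=O(\eta jL+L)$.

Fix $j$. Split $\bm Y_n$ into $\lfloor k/j\rfloor$ groups of $j$ beads and a last
group with $O(jL)$ vertices. Replace these groups, one at a time, by the
corresponding groups of $\bm Y'_n$. Lemma~\ref{lem:replace} and
Corollary~\ref{cor:empty} give
$y_n\le\lfloor k/j\rfloor\big(z_j+O(\eta jL+L)\big)+O(jL)$. Therefore
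\begin{equation}\label{eq:up}
\limsup_{n\to\infty}\frac{y_n}n\le\frac{z_j}{jL}+O\Big(\eta+\frac1j\Big)
\qquad\text{for every }j\ge1 .
\end{equation}

Conversely, write $n=kL+r$ as in \eqref{eq:Y}, and note that $2L-r\ge4$. The
triangulations $\bm Q_1\oplus\dots\oplus\bm Q_{k+2}$ and
$\bm Y_n\oplus R_{2L-r}$ differ only inside the right face of $\bm Q_k$, where
both have $2L$ vertices. They are at distance $O(L)$ by
Corollary~\ref{cor:empty}(ii), and the same holds for the primed chains. Using
Lemma~\ref{lem:replace} to replace $\bm Y_n$ by $\bm Y'_n$, we get
\[
z_{k+2}\le y_n+O(\eta n+L).
\]
Insert this in \eqref{eq:up} with $j=k+2$, and let $n$ tend to infinity along a
sequence that realizes $\liminf y_n/n$. As $(k+2)L/n\to1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for the bounds on $\kappa$]
Set $F(T)=\E\,d(T,\bm Y'_n)$. Conditionally on $\bm T_n$, apply
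Lemma~\ref{lem:lip} to $\bm T'_n$ and the function $d(\bm T_n,\cdot)$. Outside an
event of probability $e^{-cn}$, the distance $d(\bm T_n,\bm T'_n)$ is within
$2\eta n$ of $F(\bm T_n)$. The function $F$ is itself $1$-Lipschitz, and
$\E F(\bm Y_n)=y_n$. A second application of the lemma yields
\begin{equation}\label{eq:close}
\P\big(|d(\bm T_n,\bm T'_n)-y_n|>4\eta n\big)\le2e^{-cn}.
\end{equation}
Let $a_n=\E\,d(\bm T_n,\bm T'_n)$. Since the diameter is $O(n)$,
\eqref{eq:close} gives $|a_n-y_n|\le5\eta n$ for $n$ large. By
Lemma~\ref{lem:subadd}, the upper and lower limits of $a_n/n$ differ by
$O(\eta)$. But $a_n$ does not depend on $\eta$, so $a_n/n$ converges to some
$\kappa$. Then $|y_n-\kappa n|\le6\eta n$ for $n$ large, and \eqref{eq:close}
with $\eta=\eps/10$ gives the required estimate.
\end{proof}

\section{Bounds on $\kappa$}\label{sec:bounds}

The inequality $\kappa\le5$ follows from the bound $5n-23$ on the diameter
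\cite{CHKTW}. For the lower bound we estimate the size of balls in $\cF_n$, by a
variant of the encoding of Sleator, Tarjan and Thurston \cite{STT}.

\begin{lemma}\label{lem:ball}
At most $\binom{3n-6+5\ell}{\ell}$ triangulations are at distance $\ell$ from a
given $T\in\cF_n$.
\end{lemma}

\begin{proof}
Fix a sequence of $\ell$ flips starting from $T$. We regard every edge and every
face that it creates as a new object, and a face as a cyclically ordered triple
of edges. Each flip destroys two faces and creates two.

We replay the flips in another order. We keep a set of current faces, initially
those of $T$, and a queue, initially the edges of $T$ in a fixed order. At each
step we remove the first edge $e$ of the queue. If the sequence contains a flip
of $e$, and both faces destroyed by this flip are current, we write $1$. In that
case we replace these faces by the two new ones, and we append the five edges of
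the new faces to the queue, in order of their first appearance in the replay.
Otherwise we write $0$. The intermediate maps need not be simple. However, an
edge of a current face always occurs on exactly two sides of current faces.

Every flip gets replayed. If not, consider the earliest one that is missed. The
two faces that it destroys become current at some point, and no other flip
destroys them. Its edge enters the queue when the later of them appears, so the
flip is performed after all.

We have thus written a word of length $3n-6+5\ell$ with $\ell$ ones. Given $T$,
this word determines the whole replay. The final current faces are those that the
sequence never destroys, so the word determines the final triangulation.
\end{proof}

For fixed $x>0$, Lemma~\ref{lem:ball} shows that a ball of radius $xn$ has at
most $e^{h(x)n+o(n)}$ elements, where
\[
h(x)=(3+5x)\log(3+5x)-x\log x-(3+4x)\log(3+4x).
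\]
On the other hand, $|\cF_n|=(256/27)^{n+o(n)}$ by \cite{Tut}. We have
\[
h(0.7)=2.220\ldots<2.249\ldots=\log(256/27).
\]
By continuity, there is $x>0.7$ such that every ball of radius $xn$ contains an
exponentially small proportion of $\cF_n$. Hence $\kappa\ge x>0.7$, which
completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AA} L.~Addario-Berry and M.~Albenque.
The scaling limit of random simple triangulations and random simple
quadrangulations. \emph{Ann. Probab.}, 45:2767--2825, 2017.

\bibitem{Ald} D.~Aldous.
Asymptotic fringe distributions for general families of random trees.
\emph{Ann. Appl. Probab.}, 1:228--266, 1991.

\bibitem{AS} O.~Angel and O.~Schramm.
Uniform infinite planar triangulations.
\emph{Comm. Math. Phys.}, 241:191--213, 2003.

\bibitem{Bud} T.~Budzinski.
On the mixing time of the flip walk on triangulations of the sphere.
\emph{C. R. Math. Acad. Sci. Paris}, 355:464--471, 2017.

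\bibitem{CHKTW} J.~Cardinal, M.~Hoffmann, V.~Kusters, C.~D. T\'oth and
M.~Wettstein. Arc diagrams, flip distances, and Hamiltonian triangulations.
\emph{Comput. Geom.}, 68:206--225, 2018.

\bibitem{CS} V.~Chv\'atal and D.~Sankoff.
Longest common subsequences of two random sequences.
\emph{J. Appl. Probab.}, 12:306--315, 1975.

\bibitem{CRW} S.~Cleary, A.~Rechnitzer and T.~Wong.
Common edges in rooted trees and polygonal triangulations.
\emph{Electron. J. Combin.}, 20(1):P39, 2013.

\bibitem{Fra} F.~Frati.
A lower bound on the diameter of the flip graph.
\emph{Electron. J. Combin.}, 24(1):P1.43, 2017.

\bibitem{Kir} D.~Kirkpatrick.
Optimal search in planar subdivisions.
\emph{SIAM J. Comput.}, 12:28--35, 1983.

\bibitem{Kom} H.~Komuro.
The diagonal flips of triangulations on the sphere.
\emph{Yokohama Math. J.}, 44:115--122, 1997.

\bibitem{McD} C.~McDiarmid.
On the method of bounded differences.
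In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge Univ. Press, 1989.

\bibitem{MNO} R.~Mori, A.~Nakamoto and K.~Ota.
Diagonal flips in Hamiltonian triangulations on the sphere.
\emph{Graphs Combin.}, 19:413--418, 2003.

\bibitem{Neg} S.~Negami.
Diagonal flips in triangulations of surfaces.
\emph{Discrete Math.}, 135:225--232, 1994.

\bibitem{PS} D.~Poulalhon and G.~Schaeffer.
Optimal coding and sampling of triangulations.
\emph{Algorithmica}, 46:505--527, 2006.

\bibitem{STT} D.~D. Sleator, R.~E. Tarjan and W.~P. Thurston.
Short encodings of evolving structures.
\emph{SIAM J. Discrete Math.}, 5:428--450, 1992.

\bibitem{Tut} W.~T. Tutte.
A census of planar triangulations.
\emph{Canad. J. Math.}, 14:21--38, 1962.

\bibitem{Wag} K.~Wagner.
Bemerkungen zum Vierfarbenproblem.
\emph{Jahresber. Deutsch. Math.-Verein.}, 46:26--32, 1936.

\end{thebibliography}

\end{document}
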